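\documentclass[aps,pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}}
\def\dd{\mathrm{d}}
\def\Prob{\mathrm{Prob}}

\begin{document}

\title{Elementary approach to the dynamics and eigenvector correlations of the complex Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the exact formula of Grela and Warcho{\l} for the eigenvector correlation function of a diffusing complex matrix. Elementary changes of variables identify this function with the mean root of a scalar equation with independent exponential coefficients. The argument holds for any initial matrix, normal or not, and also proves the double integral representation conjectured by these authors. The macro- and microscopic laws reduce to Chebyshev's inequality and the central limit theorem. We also give short proofs of their stochastic equations, including global existence, and of their solution to the Smoluchowski-Fokker-Planck equation.
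\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How fast the eigenvalues of a non-normal matrix move under a perturbation depends on its eigenvectors. If $\Pi_i$ is the spectral projector of a simple eigenvalue $\lambda_i$, the relevant quantities are the overlaps $O_{ij}=\Tr\,\Pi_i\Pi_j^\dagger$. For random $N\times N$ matrices, Chalker and Mehlig \cite{CM} introduced the eigenvector correlation function
\begin{align}\label{Odef}
O(z)=\frac{1}{N^2}\Big\langle\sum_i O_{ii}\,\delta(z-\lambda_i)\Big\rangle
\end{align}
and found its large $N$ form in the complex Ginibre ensemble; its edge behaviour was obtained in \cite{WS}. The overlaps were later seen to drive the spectrum of a matrix $X$ whose entries perform independent complex Brownian motions \cite{BGNTW,BD}. We start this process from a deterministic matrix $X_0$ and normalize it by
\begin{align}\label{BM}
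\dd X_{ij}\,\dd X_{kl}=0,\qquad \dd X_{ij}\,\dd\bar X_{kl}=\delta_{ik}\delta_{jl}\,\dd t,\qquad t=\tau/N .
\end{align}

Grela and Warcho{\l} \cite{GW} found stochastic equations for its eigenvalues and eigenvectors and solved the associated Smoluchowski-Fokker-Planck (SFP) equation. Their work culminates in a formula valid for every $N$ and $\tau>0$,
\begin{align}\label{GW1}
O(z)=\frac{1}{\pi\tau}+\frac{1}{\pi\tau^2}\int_0^1\dd\beta\oint\frac{\dd\sigma}{2\pi i}\,
\frac{e^{-\beta N\sigma/\tau}}{\beta}\prod_{j=1}^N\Big(1-\frac{\beta\sigma}{\sigma-A_j}\Big),
\end{align}
where $X_0$ is normal with eigenvalues $a_j$, and the contour encircles the points $A_j=|a_j-z|^2$. The derivation passes from the stochastic equations to the relation $\partial_\tau\rho=\partial_{z\bar z}O$, imports the exact spectral density $\rho$ of Hikami and Pnini \cite{HP}, and inverts the Laplacian under an assumption on the behaviour at infinity. A second form,
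\begin{align}\label{GW2}
O(z)=-\frac{1}{\pi\tau^2}\int_0^\infty\dd u\oint\frac{\dd\sigma}{2\pi i}\,
\frac{e^{-N(\sigma+u)/\tau}}{\sigma+u}\prod_{j=1}^N\frac{A_j+u}{A_j-\sigma},
\end{align}
with $-u$ outside the contour, is derived there for $a_j=0$ and $a_j=\pm a$ and conjectured for other normal $X_0$.

Later calculations with a source follow a single eigenvector, as in \cite{EKS,F18}. Zhang \cite{Zhang} combined the partial Schur decomposition with a duality formula. For a possibly non-normal $X_0$ supported on an $n\times n$ block, $n<N$, this gives $O$ as an integral of a sum of block determinants over $n+1$ complex variables. Osman \cite{Osman} used the same decomposition to prove universality of the overlaps. Fyodorov \cite{F25} found the joint density of an eigenvalue and its eigenvector from a Kac-Rice formula and Grassmann integrals. A related use of the coarea formula appears in \cite{ABBCS}.

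Another route is suggested by the link between overlaps and the area of the pseudospectrum, used in \cite{BKMS} to prove $O\le 1/(\pi\tau)$. Indeed, up to scaling, Eq.~\eqref{GW2} is the value at the origin of the Desrosiers-Forrester kernel \cite{DF} for the squared singular values of $X-z$. A proof along these lines requires an Itzykson-Zuber type integral, the computation of a biorthogonal kernel and an exchange of limits.

We prove Eqs.~\eqref{GW1} and \eqref{GW2} directly, by way of a simpler statement. Let $X_0$ be arbitrary, let $A_1,\dots,A_N$ be the eigenvalues of $H=(X_0-z)^\dagger(X_0-z)$, and let $\xi_1,\dots,\xi_N$ be independent exponential variables of mean one. Denote by $u_*$ the positive root of
\begin{align}\label{secular}
Z(u)\equiv\frac{\tau}{N}\sum_{j=1}^N\frac{\xi_j}{A_j+u}=1,
\end{align}
with $u_*=0$ if there is none. \textit{Then, for every $N$, $X_0$ and $\tau>0$,}
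\begin{align}\label{main}
O(z)=\frac{\langle u_*\rangle}{\pi\tau^2},
\end{align}
\textit{and both Eq.~\eqref{GW1} and Eq.~\eqref{GW2} hold with these $A_j$.}

The proof uses only changes of variables and the Cauchy-Binet formula. Its first step is a coordinate version of the one-eigenvector reduction just recalled. Two observations make the rest short. The determinant to be averaged is a Gram determinant, so it suffices to count minors. The determinant left after averaging is itself a Jacobian, so the remaining integral need not be evaluated. We are not aware of an earlier appearance of this last step or of Eq.~\eqref{main}.

In section \ref{ch:Dys} we derive the stochastic equations of \cite{GW}, and in section \ref{ch:SFP} we solve the SFP equation. Section \ref{ch:D} contains the count of minors. In section \ref{ch:Corr} we prove the statement above and deduce the limiting laws, with two estimates left to the appendix. The proof of Eqs.~\eqref{GW1}, \eqref{GW2} and \eqref{main} does not depend on sections \ref{ch:Dys} and \ref{ch:SFP}. Throughout, $\|\cdot\|$ is the Euclidean (Frobenius) norm, and integrals over complex vectors and matrices refer to the Lebesgue measure on real and imaginary parts.

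%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stochastic equations for eigenvalues and eigenvectors}
\label{ch:Dys}

Suppose first that $X=S\Lambda S^{-1}$, where $S$ and $\Lambda=\mathrm{diag}(\lambda_i)$ are any continuous semimartingales and the $\lambda_i$ are distinct. Put $\delta X=S^{-1}\dd X\,S$ and $\delta S=S^{-1}\dd S$, and impose the constraint $\delta S_{ii}=0$. It\^o's product rule applied to $XS=S\Lambda$ gives
\begin{align}\label{product}
\dd\Lambda+[\delta S,\Lambda]=\delta X+\delta X\,\delta S-\delta S\,\dd\Lambda .
\end{align}
The left-hand side has diagonal entries $\dd\lambda_i$ and off-diagonal entries $(\lambda_j-\lambda_i)\delta S_{ij}$. Up to terms of finite variation these equal $\delta X_{ii}$ and $\delta X_{ij}$, which determines the two products on the right. We obtain the general perturbation formulas of \cite{GW}:
\begin{align*}
\dd\lambda_i=\delta X_{ii}+\sum_{k(\neq i)}\frac{\delta X_{ik}\delta X_{ki}}{\lambda_i-\lambda_k},\qquad
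(\lambda_j-\lambda_i)\delta S_{ij}=\delta X_{ij}+\sum_{k(\neq j)}\frac{\delta X_{ik}\delta X_{kj}}{\lambda_j-\lambda_k}-\frac{\delta X_{ij}\delta X_{jj}}{\lambda_j-\lambda_i}\quad(i\neq j).
\end{align*}

\subsection{Brownian evolution}

For the process \eqref{BM} all products $\delta X\,\delta X$ vanish, and so
\begin{align}\label{Dyson}
\dd\lambda_i=\delta X_{ii},\qquad \dd S_{ij}=\sum_{l(\neq j)}\frac{S_{il}\,\delta X_{lj}}{\lambda_j-\lambda_l}.
\end{align}
The covariations follow from $\delta X_{ij}\overline{\delta X_{kl}}=(S^\dagger S)^{-1}_{ik}(S^\dagger S)_{lj}\,\dd t$. In particular $\dd\lambda_i\,\dd\bar\lambda_j=O_{ij}\,\dd t$.

It remains to show that a semimartingale $S$ obeying the constraint exists, a point questioned in \cite{EKY}. Let $X_0=S_0\Lambda_0S_0^{-1}$ have simple spectrum. (Otherwise we start at any positive time, when the spectrum is simple almost surely.) The discriminant of $X$ is a polynomial in the entries. It is therefore a conformal local martingale, that is, a time-changed planar Brownian motion, and it never reaches zero \cite[Ch.~V, \S2]{RY}. Thus, as in \cite{BD}, the $\lambda_j$ and $\Pi_j$ remain locally holomorphic functions of $X$. Their differentials are linear in $\dd X$, so products of such differentials vanish and the ordinary Leibniz rule applies.

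We now use Kato's parallel transport \cite{Kato}. Define the $j$-th column of $S$ by the linear equation
\begin{align*}
\dd R_j=\dd\Pi_j\,R_j ,
\end{align*}
started from the $j$-th column of $S_0$. A linear equation has a unique global solution and an invertible fundamental matrix, so $R_j$ never vanishes. From $\Pi_j^2=\Pi_j$ we get $\Pi_j\,\dd\Pi_j=\dd\Pi_j(1-\Pi_j)$. Hence $h=(1-\Pi_j)R_j$ solves $\dd h=-\dd\Pi_j\,h$ with $h(0)=0$, and so $h=0$. This shows that $R_j$ is an eigenvector. It also shows that $\Pi_j\,\dd R_j=\dd\Pi_j\,h=0$, which is the constraint. Equations \eqref{Dyson} therefore have a global solution which diagonalizes $X$, and it is unique because their coefficients are smooth.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solution of the Smoluchowski-Fokker-Planck equation}
\label{ch:SFP}

Collect the $\lambda_i$ and $S_{kl}$ into coordinates $\zeta^\mu$, and write Eqs.~\eqref{Dyson} as $\dd\zeta^\mu=\sum_{a,b}V^\mu_{ab}\,\dd X_{ab}$. The SFP equation of \cite{GW} is
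\begin{align}\label{SFP}
\partial_tP_t=\sum_{a,b}\sum_{\mu,\nu}\partial_\mu\bar\partial_\nu\Big(V^\mu_{ab}\overline{V^\nu_{ab}}\,P_t\Big).
\end{align}
Fix $a,b$ and put $E=S^{-1}e_{ab}S$, where $e_{ab}$ is a matrix unit. The holomorphic vector field $V=V_{ab}$ reads
\begin{align*}
V=\sum_iE_{ii}\,\partial_{\lambda_i}+\sum_{i\neq j}\frac{E_{ij}}{\lambda_j-\lambda_i}D_{ij},\qquad D_{ij}=\sum_nS_{ni}\,\partial_{S_{nj}} .
\end{align*}
For $i\ne j$ the field $D_{ij}$ has zero divergence, and $D_{ij}E=[E,e_{ij}]$ gives $D_{ij}E_{ij}=E_{ii}-E_{jj}$. With $\Delta=\prod_{i<j}(\lambda_j-\lambda_i)$ we find
\begin{align*}
\mathrm{div}\,V=\sum_{i\neq j}\frac{E_{ii}-E_{jj}}{\lambda_j-\lambda_i}=-\frac{V(\Delta^2)}{\Delta^2},\qquad\text{that is,}\qquad \mathrm{div}(\Delta^2V)=0 .
\end{align*}
For $P_t=|\Delta|^4Q_t$, Eq.~\eqref{SFP} thus becomes $\partial_tQ_t=\sum_{a,b}V_{ab}\overline{V_{ab}}\,Q_t$. Since $V_{ab}(S\Lambda S^{-1})=e_{ab}$, on functions of $X=S\Lambda S^{-1}$ this is the ordinary heat equation. Its fundamental solution gives, for any $X_0$,
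\begin{align}\label{SFPsol}
P_t(S,\Lambda)=\frac{|\Delta|^4}{N!\,(\pi t)^{N^2}}\exp\Big(-\frac1t\|S\Lambda S^{-1}-X_0\|^2\Big).
\end{align}
For ordinary differentials, $\delta X=\dd\Lambda+[\delta S,\Lambda]$ has real Jacobian $|\Delta|^4$. Hence Eq.~\eqref{SFPsol} is the joint density of the randomly ordered eigenvalues and of the eigenvector directions, with respect to $\prod_i\dd^2\lambda_i\prod_{i\neq j}\dd^2(\delta S_{ij})$. The constant in \cite{GW} corresponds to the area element $|\dd\lambda\,\dd\bar\lambda|=2\,\dd^2\lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaged characteristic polynomials}
\label{ch:D}

For an $m\times n$ matrix $W$, let $c_k(W)$ be the sum of the squared moduli of its $k\times k$ minors, with $c_0=1$. By the Cauchy-Binet formula, $\det(u+W^\dagger W)=\sum_ku^{n-k}c_k(W)$. The Laplacian $\mathcal L=\sum_{a,b}\partial_{W_{ab}}\partial_{\bar W_{ab}}$ sends the squared modulus of a minor to the sum of the squared moduli of its cofactors. A minor of size $k-1$ is a cofactor in $(m-k+1)(n-k+1)$ minors of size $k$, so
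\begin{align}\label{minors}
\mathcal L\,c_k=(m-k+1)(n-k+1)\,c_{k-1}.
\end{align}

For $m=n=N$, compare this with $\partial_{w\bar w}|w|^{2j}=j^2|w|^{2j-2}$. We see that $D=\det[(X-z)^\dagger(X-z)+|w|^2]$ satisfies $\mathcal LD=\partial_{w\bar w}D$. This gives the diffusion equation $\partial_t\langle D\rangle=\partial_{w\bar w}\langle D\rangle$ of \cite{BGNTW,GW}.

Below we need the case $m=N$, $n=N-1$, where Eq.~\eqref{minors} yields $\mathcal L^jc_{N-1}=j!\,(j+1)!\,c_{N-1-j}$. Averaging a polynomial over Gaussian noise of unit variance amounts to applying $e^{\mathcal L}$. If $W-M$ has independent standard complex Gaussian entries, we therefore have
\begin{align}\label{gram}
\langle\det W^\dagger W\rangle=\sum_{j=0}^{N-1}(j+1)!\,c_{N-1-j}(M)=\int_0^\infty\dd u\;u\,e^{-u}\det(u+M^\dagger M).
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The eigenvector correlation function}
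\label{ch:Corr}

\subsection{Proof of Eq.~\eqref{main}}

Dividing $X$ and $z$ by $\sqrt t$ multiplies $O$ by $t$ and divides $A_j$ and $u_*$ by $t$. We may thus set $t=1$, so that $X$ has density $\pi^{-N^2}e^{-\|X-X_0\|^2}$, and we must show that $\pi N^2O(z)=\langle u_*\rangle$.

\paragraph{From a column to an eigenpair.}
Write $X=[b\,|\,X']$, where $b$ is the first column. Put $Y=X-z$ and $Y_0=X_0-z$, and let $Y'$ consist of the last $N-1$ columns of $Y$. Almost surely the spectrum is simple and every eigenvector can be scaled to the form $x=\binom{1}{y}$ with $y\in\mathbb C^{N-1}$. The equation $Xx=zx$ then says
\begin{align*}
b=zx-X'y .
\end{align*}
For fixed $X'$ this is a polynomial map $(z,y)\mapsto b$ of $\mathbb C^N$ to itself, and the preimages of $b$ are the eigenpairs of $X$. Its derivative is $[x\,|-Y']$. Its real Jacobian is therefore $|\ell(x)|^2$, where $\ell(h)=\det[h\,|\,Y']$, and this vanishes only on a null set of $(z,y)$.

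At an eigenpair, the first column of $Y$ is $-Y'y$, so $Y'$ has rank $N-1$ and the nonzero linear form $\ell$ annihilates all columns of $Y$. Hence $\ell$ is a left eigenvector, and by the Cauchy-Binet formula
\begin{align*}
O_{ii}=\frac{\|x\|^2\,\|\ell\|^2}{|\ell(x)|^2}=\frac{\|x\|^2\det Y'^\dagger Y'}{|\ell(x)|^2}.
\end{align*}
The denominator is exactly the Jacobian. The change of variables formula for a many-to-one map replaces the integral over $b$ and the sum over eigenpairs by an integral over $(z,y)$. Applying it to Eq.~\eqref{Odef}, tested against a nonnegative function of $z$, we get
\begin{align}\label{step1}
N^2O(z)=\pi^{-N^2}\int\dd y\,\dd Y'\;\|x\|^2\det(Y'^\dagger Y')\,e^{-\|Y-Y_0\|^2},\qquad Y=[-Y'y\,|\,Y'].
\end{align}
All integrands in this proof are nonnegative, so the order of integration is immaterial.

\paragraph{The Gaussian integral.}
Complete $v=x/\|x\|$ to a unitary matrix $[v\,|\,U]$. For fixed $y$, the matrix $Y$ ranges over all solutions of $Yv=0$, so $Y=WU^\dagger$ with $W$ an arbitrary $N\times(N-1)$ matrix. Then $Y'=WB$, where $B$ consists of the last $N-1$ columns of $U^\dagger$. From $UU^\dagger=1-vv^\dagger$ we have $|\det B|^2=\det(1-yy^\dagger/\|x\|^2)=\|x\|^{-2}$. Consequently
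\begin{align*}
\dd Y'=\|x\|^{-2N}\dd W,\qquad \|x\|^2\det Y'^\dagger Y'=\det W^\dagger W,\qquad \|Y-Y_0\|^2=v^\dagger Hv+\|W-Y_0U\|^2 .
\end{align*}
The integral over $W$ is given by Eq.~\eqref{gram} with $M=Y_0U$:
\begin{align}\label{step2}
N^2O(z)=\pi^{-N}\int\frac{\dd y}{\|x\|^{2N}}\int_0^\infty\dd u\;u\,e^{-v^\dagger(H+u)v}\det(u+U^\dagger HU).
\end{align}

\paragraph{The determinant as a Jacobian.}
Let $p_j$ be the squared moduli of the coordinates of $v$ in an orthonormal eigenbasis of $H$. The measure $\dd y/\|x\|^{2N}$ is the unitarily invariant (Fubini-Study) measure on complex lines. Its image is $\pi^{N-1}\dd p$, where $\dd p=\dd p_1\cdots\dd p_{N-1}$ on the simplex $\sum_jp_j=1$. This follows from polar coordinates in the standard basis, and from invariance in any other. By Cramer's rule,
\begin{align*}
\det(u+U^\dagger HU)=v^\dagger\,\mathrm{adj}(H+u)\,v=\sum_jp_j\prod_{i(\neq j)}(A_i+u)\equiv J .
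\end{align*}
Now substitute
\begin{align*}
\xi_j=p_j\,(A_j+u),\qquad j=1,\dots,N .
\end{align*}
Taking the exterior product of $\dd\xi_j=(A_j+u)\dd p_j+p_j\dd u$ and using $\sum_j\dd p_j=0$, we find $\dd\xi=J\,\dd p\,\dd u$. The condition $\sum_jp_j=1$ is Eq.~\eqref{secular}. The substitution is thus a bijection from the open simplex times $(0,\infty)$ onto the set of $\xi\in(0,\infty)^N$ with $u_*(\xi)>0$, and it turns $u$ into $u_*(\xi)$. As $v^\dagger(H+u)v=\sum_j\xi_j$, Eq.~\eqref{step2} becomes
\begin{align*}
\pi N^2O(z)=\int_{(0,\infty)^N}\dd\xi\;u_*(\xi)\,e^{-\sum_j\xi_j}=\langle u_*\rangle ,
\end{align*}
which proves Eq.~\eqref{main}.

\subsection{Proof of Eqs.~\eqref{GW1} and \eqref{GW2}}

We restore $t=\tau/N$. For $u>0$, the event $u_*>u$ means that $\sum_j\xi_j/(A_j+u)$ exceeds $1/t$. The tail function of this sum has the Laplace transform
\begin{align*}
\frac1q\Big(1-\prod_j\frac{A_j+u}{A_j+u+q}\Big).
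\end{align*}
This is a rational function of $q$ which vanishes at infinity, so it is inverted by residues. With $q=-(\sigma+u)$ we obtain
\begin{align}\label{tail}
\Prob(u_*>u)=-\oint\frac{\dd\sigma}{2\pi i}\,f(\sigma,\sigma+u),\qquad
f(\sigma,s)=\frac{e^{-s/t}}{s}\Big[\prod_j\Big(1+\frac{s}{A_j-\sigma}\Big)-1\Big].
\end{align}
As a function of $s$, $f$ is a polynomial times $e^{-s/t}$, so any contour around the $A_j$ may be used. If it leaves $-u$ outside, the term $-1$ contributes nothing, and integration over $u$ gives Eq.~\eqref{GW2}.

If instead we keep the contour fixed and integrate over $u$ first, Cauchy's theorem in $s$ gives
\begin{align*}
\langle u_*\rangle=\oint\frac{\dd\sigma}{2\pi i}\int_0^\sigma\dd s\,f(\sigma,s)-\int_0^\infty\dd s\oint\frac{\dd\sigma}{2\pi i}\,f(\sigma,s).
\end{align*}
For large $\sigma$ we have $\sigma f(\sigma,s)\to-Ne^{-s/t}$, so the second term, with its sign, equals $Nt=\tau$. In the first term we put $s=\beta\sigma$ and integrate over $\sigma$ first. The term $-1$ again drops out, and we arrive at Eq.~\eqref{GW1}.

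\subsection{Relation to eigenvalue correlation functions}

Equation \eqref{secular} implies $u_*\le\frac\tau N\sum_j\xi_j$, which recovers the bound $O\le1/(\pi\tau)$ of \cite{BKMS}. This bound justifies the evolution equations of \cite{GW}. Let $\rho_k=N^{-k}\langle\sum\prod_{n=1}^k\delta(z_n-\lambda_{i_n})\rangle$, where the sum is over distinct indices, and let $O_k(\alpha,\beta)$ be the same average with the weight $O_{i_\alpha i_\beta}$ inserted.

For smooth $\varphi$ of compact support, Eqs.~\eqref{Dyson} show that the bounded process $\sum\varphi(\lambda_{i_1},\dots,\lambda_{i_k})$ has drift $\sum\sum_{\alpha,\beta}O_{i_\alpha i_\beta}\partial_\alpha\bar\partial_\beta\varphi$. Since $2|O_{ij}|\le O_{ii}+O_{jj}$, the modulus of the drift has bounded mean on compact intervals of positive times. The local martingale part is then a true martingale there, and averaging gives, in the sense of distributions,
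\begin{align*}
\partial_\tau\rho_k=\frac1N\sum_{\alpha,\beta=1}^k\partial_{z_\alpha\bar z_\beta}O_k(\alpha,\beta).
\end{align*}

\subsection{Limiting laws}

\subsubsection{Arbitrary initial matrix}

The function $Z(u)$ is a sum of independent variables, so no saddle-point analysis is needed. The two laws below are proved in appendix \ref{a:limits}.

\paragraph{Macroscopic regime.}
Let $r$ be the value of $u_*$ when all $\xi_j=1$. For fixed $\tau$, uniformly in $X_0$ and $z$,
\begin{align}\label{macro}
O(z)-\frac{r}{\pi\tau^2}\to0\qquad(N\to\infty).
\end{align}
This is the bulk law of \cite{BGNTW,GW}.

\paragraph{Microscopic regime.}
Let $X_0$, $z$ and $\tau$ depend on $N$. Assume that the $A_j$ stay in a compact subinterval of $(0,\infty)$, that $\tau\to\tau_0>0$, and that for some $\kappa\in\mathbb R$ and $\gamma>0$
\begin{align*}
\sqrt N\Big(\frac1N\sum_j\frac{\tau}{A_j}-1\Big)\to\kappa,\qquad \frac1N\sum_j\frac{\tau^2}{A_j^2}\to\gamma^2 .
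\end{align*}
Then
\begin{align}\label{micro}
\sqrt N\,O(z)\to\frac{\Psi(\kappa/\gamma)}{\pi\tau_0\gamma},\qquad
\Psi(s)=\frac{e^{-s^2/2}}{\sqrt{2\pi}}+\frac s2\,\mathrm{erfc}\Big(-\frac{s}{\sqrt2}\Big).
\end{align}

\subsubsection{Ginibre case}

For $X_0=0$ we have $u_*=(\frac\tau N\sum_j\xi_j-|z|^2)_+$, where $s_+=\max(s,0)$. Integrating the tail of the gamma distribution gives
\begin{align*}
O(z)=\frac{e^{-N|z|^2/\tau}}{\pi\tau N}\sum_{m=0}^{N-1}\frac{N-m}{m!}\Big(\frac{N|z|^2}{\tau}\Big)^m .
\end{align*}
The bulk law has $r=(\tau-|z|^2)_+$. At the edge $|z|=\sqrt\tau+\delta N^{-1/2}$, Eq.~\eqref{micro} applies with $\gamma=1$ and $\kappa=-2\delta/\sqrt\tau$. These are the results of \cite{CM,WS}.

\subsubsection{Spiric case}

Let $X_0$ be normal, with half of its eigenvalues at $a\neq0$ and half at $-a$, and put $A_\pm=|a\pm z|^2$. The equation for $r$ is quadratic and gives
\begin{align*}
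r=\frac12\Big(\tau-A_+-A_-+\sqrt{\tau^2+(A_+-A_-)^2}\Big)_+ .
\end{align*}
Near the collision of the two spectral islands we set $z=\eta N^{-1/4}$ and $\tau=|a|^2+\theta N^{-1/2}$. Then $\gamma=1$ and
\begin{align*}
\frac1N\sum_j\frac{\tau}{A_j}=\frac{\tau\,(|a|^2+|z|^2)}{(|a|^2+|z|^2)^2-(a\bar z+\bar az)^2}=1+\frac{T_*}{|a|^2\sqrt N}+o(N^{-1/2}),\qquad
T_*=\theta-|\eta|^2+\frac{(a\bar\eta+\bar a\eta)^2}{|a|^2}.
\end{align*}
Hence $\sqrt N\,O\to\Psi(T_*/|a|^2)/(\pi|a|^2)$, which is the collision law of \cite{GW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

At finite $N$, the eigenvector correlation function is obtained from its large $N$ equation by inserting independent exponential weights and averaging the root. Proving this takes a count of minors and three substitutions. It yields the exact formula of Grela and Warcho{\l} and their conjectured representation, without the spectral density and without assuming that the source is normal. It also explains why the Ginibre edge and the spiric collision share one error-function profile: both are instances of the central limit theorem for $Z(u)$. We do not know whether the off-diagonal overlaps admit a similar description.

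%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Derivation of the limiting laws}
\label{a:limits}

Put $m(u)=\langle Z(u)\rangle=\frac\tau N\sum_j(A_j+u)^{-1}$. For $u>0$, the events $u_*>u$ and $Z(u)>1$ coincide.

\paragraph{Proof of Eq.~\eqref{macro}.}
The Cauchy-Schwarz inequality gives $-m'\ge m^2/\tau$, that is, $(1/m)'\ge1/\tau$. For $\epsilon>0$ it follows that $m(r+\epsilon)\le1-\epsilon/(\tau+\epsilon)$. If $r\ge2\epsilon$, it also follows that $m(r-\epsilon)\ge1+\epsilon/(\tau+\epsilon)$. For $u\ge\epsilon$ the variance of $Z(u)$ is at most $\tau^2/(N\epsilon^2)$, so by Chebyshev's inequality
\begin{align*}
\Prob(|u_*-r|>2\epsilon)\le\frac{2\tau^2(\tau+\epsilon)^2}{N\epsilon^4}.
\end{align*}
Moreover $r\le\tau$, and $u_*\le\frac\tau N\sum_j\xi_j$ has second moment at most $2\tau^2$. Therefore $\langle|u_*-r|\rangle\to0$ uniformly in the $A_j$, and Eq.~\eqref{main} gives the claim.

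\paragraph{Proof of Eq.~\eqref{micro}.}
Fix $y>0$. The variable $\sqrt N\,(Z(y/\sqrt N)-1)$ has mean tending to $\kappa-y\gamma^2/\tau_0$ and variance tending to $\gamma^2$. It is asymptotically Gaussian by Lyapunov's central limit theorem, as the weights $1/(A_j+y/\sqrt N)$ are bounded. Hence $\sqrt N\,u_*$ converges in law to $(\tau_0/\gamma)(G+\kappa/\gamma)_+$, where $G$ is a standard real Gaussian variable.

Let $C$ be an upper bound for all $A_j$. Then $Z(u)\le Z(0)\,C/(C+u)$, so $u_*\le C\,(Z(0)-1)_+$. Thus $\sqrt N\,u_*$ has bounded second moment, and its mean converges as well. Since $\langle(G+s)_+\rangle=\Psi(s)$, Eq.~\eqref{main} gives the claim.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
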